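# A short ℓ¹ proof that iterative waterfilling converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scutari, Palomar and Barbarossa proved that sequential and simultaneous iterative waterfilling, with spectral masks and optional smoothing, converge linearly to the unique Nash equilibrium whenever $\rho(H^{\max})<1$. The standard proof identifies waterfilling with a Euclidean projection and then applies the theory of block contractions. We give a self-contained proof that uses neither. Its ingredients are the monotonicity of clipping, conservation of power, a geometric series and the triangle inequality. One recursion for the best-response residual gives existence, convergence and the rate for all update schedules at once. The same argument also bounds the length of the trajectory and works under a strictly weaker hypothesis.

## 1. The theorem

There are $Q$ users and $N$ carriers. User $q$ chooses a power allocation $p_q$ in

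$$
P_q=\Big\{x\in\mathbb R^N:\ \sum_k x(k)=N,\quad 0\le x(k)\le p_q^{\max}(k)\Big\}.
$$

The masks $p_q^{\max}(k)\in[0,\infty]$ satisfy $\sum_k p_q^{\max}(k)>N$. Put $P=P_1\times\dots\times P_Q$. At a profile $p\in P$, user $q$ sees the normalized noise plus interference

$$
u_q(p)(k)=\sigma_q(k)+\sum_r h_{qr}(k)\,p_r(k),
$$

where $\sigma_q(k)>0$, $h_{qr}(k)\ge0$ and $h_{qq}(k)=0$. Its payoff is $\frac1N\sum_k\log\big(1+p_q(k)/u_q(p)(k)\big)$. This is the game of [1], with $\sigma_q(k)=\Gamma_q/|H_{qq}(k)|^2$ and $h_{qr}(k)=\Gamma_q|H_{rq}(k)|^2/|H_{qq}(k)|^2$ for $r\ne q$.

The unique best response of user $q$ is the waterfilling allocation

$$
W_q(p)(k)=\big[\mu-u_q(p)(k)\big]_0^{p_q^{\max}(k)}. \tag{1}
$$

Here $[\,\cdot\,]_0^b$ clips a number to $[0,b]$, and the *water level* $\mu$ is chosen so that the entries sum to $N$. So the Nash equilibria are the fixed points of $W=(W_1,\dots,W_Q):P\to P$. This classical fact is also the starting point of [1]. We verify it in the Appendix.

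Let $D_q$ be the set of carriers $k$ such that $W_q(p)(k)>0$ for some $p\in P$. Any larger set may be used instead. The matrix $H=H^{\max}$ is defined by

$$
H_{qr}=\max_{k\in D_q\cap D_r}h_{qr}(k),\qquad \max\emptyset=0.
$$

Fix smoothing factors $\alpha_q\in[0,1)$, and put $\alpha=\max_q\alpha_q$. A *schedule* specifies which users update at each step $n=0,1,\dots$, with every user updating infinitely often. The iteration is

$$
p_q^{n+1}=a_q^n\,p_q^n+(1-a_q^n)\,W_q(p^n),\qquad
a_q^n=\begin{cases}\alpha_q&\text{if $q$ updates at step $n$,}\\ 1&\text{otherwise.}\end{cases} \tag{2}
$$

A *round* is an interval of steps in which every user updates at least once.

**Theorem.** *Suppose that $\rho(H)<1$. Then the game has exactly one Nash equilibrium $p^*$, and (2) converges to it for every $p^0\in P$ and every schedule.*

*More precisely, let $\rho(H)<\beta<1$ and $\theta=\alpha+(1-\alpha)\beta<1$. There is a norm, depending only on the game and on $\beta$, such that*

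$$
\|p^n-p^*\|\ \le\ \sum_{i\ge n}\|p^{i+1}-p^i\|\ \le\ \frac{1+\beta}{1-\beta}\,\theta^{\,j}\,\|p^0-p^*\| \tag{3}
$$

*whenever the first $n$ steps contain $j$ disjoint rounds.*

This contains the main result of [1], which is Theorem 1 there together with its smoothed and simultaneous versions, Theorems 2 and 3.

- For sequential updates (Algorithms 1 and 2), take $j=\lfloor n/Q\rfloor$. The order of the users may change from sweep to sweep.
- For simultaneous updates (Algorithms 3 and 4), take $j=n$.
- If every user updates at least once in every $B$ steps, take $j=\lfloor n/B\rfloor$.

In each case convergence is linear in $n$, in every norm. If waiting times are unbounded, the rate has to be counted in rounds, because an idle user does not move.

## 2. Previous proofs and what is new

Yu, Ginis and Cioffi [2] introduced the algorithm and proved convergence for two users. For many users, an early sufficient condition was $h_{qr}(k)<1/(Q-1)$ for all $q,r,k$ [3]. Luo and Pang [4] obtained a spectral-radius condition for sequential updates, with maxima over all carriers, from a complementarity formulation. Shum, Leung and Sung [5] treated waterfilling as a piecewise affine map. The theorem with the sets $D_q$ and with smoothing is due to Scutari, Palomar and Barbarossa [1]. They treat delayed measurements in [6], and in [7] they unify the approaches of [1, 4, 5] through Euclidean projection.

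The simplest previous proof that I know is this projection proof, in the form given in [7]. It remains the standard one: it is used by Hong and Garcia [8], and in 2026, in a compact two-player form, by Yuan et al. [9]. The table compares it with the proof below.

| Task | Projection proof | This proof |
|---|---|---|
| Eliminate the water level | Show by optimality conditions that (1) also solves a least-squares problem, then use nonexpansiveness of projections | Assume $\mu\le\mu'$ by symmetry |
| Discard unused carriers | Restrict the strategy sets and prove nonexpansiveness in a seminorm | Omit zero terms from a sum |
| Use $\rho(H)<1$ | Positive weights in a maximum | Positive weights in a sum |
| Handle smoothing and schedules | Show that the smoothed map is a block contraction, then apply the Jacobi, Gauss–Seidel or asynchronous theorem of [10] | One triangle inequality, (7) |
| Obtain an equilibrium | Banach's theorem or a separate existence theorem | The same inequality |

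What is new is a proof of the full theorem that needs no auxiliary optimization problem, no projection theorem, and no fixed-point or block-iteration theorem. It also gives three things beyond the argument in [1].

1. **It covers all initial points under smoothing.** Appendix C of [1] works with profiles supported on the sets $D_q$, on the ground that the iterates lie there. But if $\alpha_q>0$ and $p_q^0(k)>0$ for some $k\notin D_q$, then $p_q^n(k)>0$ for all $n$. Here one term in the norm covers this case.
2. **It bounds the length of the trajectory.** With $n=j=0$, the bound (3) is independent of the schedule and of the smoothing factors.
3. **It needs less than $\rho(H)<1$.** See Section 4.

The ingredients have precedents. Comparing two waterfillings through positive and negative parts goes back to [2], and appears in [11] under an entrywise bound on the gains. That monotonicity and conservation give an $\ell^1$ estimate is the principle of Crandall and Tartar [12]. Tracking a sum of residuals is classical for linear relaxation methods; see [13] and the "push" method of [14]. Obtaining a fixed point from a function that decreases in proportion to each step is the idea behind Caristi's theorem [15]. No result from these papers is used below.

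## 3. Proof of the theorem

Write $t^+=\max(t,0)$, and $|x|_1=\sum_k|x(k)|$ for $x\in\mathbb R^N$. Two allocations $x,y\in P_q$ have the same total power, so

$$
|x-y|_1=2\sum_k\big(x(k)-y(k)\big)^+. \tag{4}
$$

### Step 1. Waterfilling contracts a weighted ℓ¹ norm

Since $\rho(H)<\beta$, the series $v=(1,\dots,1)\sum_{i\ge0}(H/\beta)^i$ converges. The row vector $v$ is positive and satisfies $vH\le\beta v$.

Let $c$ be the largest $h_{qr}(k)$ over all $q,r$ and $k\in D_q$, and let $M=2c\sum_qv_q/\beta$. Define

$$
z_q(x)=\sum_{k\notin D_q}|x(k)|,\qquad
\|x\|_{(q)}=v_q|x|_1+Mz_q(x),\qquad
\|p\|=\sum_q\|p_q\|_{(q)}.
$$

**Claim.** $\|W(p)-W(p')\|\le\beta\|p-p'\|$ *for all $p,p'\in P$.*

Put $\Delta=p'-p$ and fix a user $q$. We first show that

$$
|W_q(p)-W_q(p')|_1\le\sum_r\Big(H_{qr}|\Delta_r|_1+2c\,z_r(\Delta_r)\Big). \tag{5}
$$

This is symmetric in $p$ and $p'$, so we may assume that the water levels of user $q$ satisfy $\mu\le\mu'$. Clipping is nondecreasing and 1-Lipschitz, so (1) gives

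$$
\big(W_q(p)(k)-W_q(p')(k)\big)^+
\le\Big(\mu-\mu'+\sum_rh_{qr}(k)\Delta_r(k)\Big)^+
\le\sum_rh_{qr}(k)\,\Delta_r(k)^+. \tag{6}
$$

The left side vanishes for $k\notin D_q$. For $k\in D_q$, the coefficient $h_{qr}(k)$ is at most $H_{qr}$ if $k\in D_r$, and at most $c$ otherwise. Summing (6) over $k\in D_q$, doubling, and using (4) on both sides gives (5).

Now multiply (5) by $v_q$ and sum over $q$. Since $z_q\big(W_q(p)-W_q(p')\big)=0$, we get

$$
\|W(p)-W(p')\|\le\sum_r\Big(\beta v_r|\Delta_r|_1+\beta Mz_r(\Delta_r)\Big)=\beta\|\Delta\|.
$$

This proves the Claim. In particular, $W$ is continuous and has at most one fixed point.

### Step 2. The residual decreases

Let $g_q^n$ be the gap between user $q$ and its best response, and let $d_q^n$ be the distance that this best response moves in step $n$:

$$
g_q^n=\|W_q(p^n)-p_q^n\|_{(q)},\qquad d_q^n=\|W_q(p^{n+1})-W_q(p^n)\|_{(q)}.
$$

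By (2), $W_q(p^n)-p_q^{n+1}=a_q^n\big(W_q(p^n)-p_q^n\big)$. The triangle inequality therefore gives

$$
g_q^{n+1}\le a_q^n\,g_q^n+d_q^n. \tag{7}
$$

Let $V_n=\sum_qg_q^n=\|W(p^n)-p^n\|$ be the residual, and let $s_n=\|p^{n+1}-p^n\|$. Then $s_n=\sum_q(1-a_q^n)g_q^n$ by (2), and $\sum_qd_q^n\le\beta s_n$ by the Claim. Take $m<n$ and put $S=s_m+\dots+s_{n-1}$. We use (7) in two ways.

First, summing (7) over the users gives $V_{i+1}\le V_i-s_i+\beta s_i$ at every step $i$. Hence

$$
V_n\le V_m-(1-\beta)S. \tag{8}
$$

Second, suppose that the steps $m,\dots,n-1$ form a round. For each $q$, the factors $a_q^m,\dots,a_q^{n-1}$ lie in $[0,1]$, and one of them is at most $\alpha$. Iterating (7) gives $g_q^n\le\alpha g_q^m+d_q^m+\dots+d_q^{n-1}$. Summing over the users,

$$
V_n\le\alpha V_m+\beta S. \tag{9}
$$

Add $\beta$ times (8) to $1-\beta$ times (9). The terms in $S$ cancel, and we obtain $V_n\le\theta V_m$ for every round.

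By (8), the residual never increases. So $V_n\le\theta^jV_0$ whenever the first $n$ steps contain $j$ disjoint rounds, and in particular $V_n\to0$. Applying (8) from time $n$ onwards gives

$$
\sum_{i\ge n}s_i\le\frac{V_n}{1-\beta}\le\frac{\theta^jV_0}{1-\beta}.
$$

Thus the trajectory has finite length and converges to some $p^*$ in the closed set $P$. Since $V_n\to0$, the limit is a fixed point of $W$, and by Step 1 it is the only one. Finally,

$$
V_0\le\|W(p^0)-W(p^*)\|+\|p^*-p^0\|\le(1+\beta)\|p^0-p^*\|,
$$

which gives (3). ∎

## 4. A by-product: two carriers at a time suffice

This section is not needed for the theorem. The matrix $H$ charges each pair of users for its own worst carrier. The proof above only needs to consider two carriers for each transmitter.

Put $\bar h_{qr}(k)=h_{qr}(k)$ for $k\in D_q\cap D_r$, and $\bar h_{qr}(k)=0$ otherwise.

**Proposition.** *Suppose that there are $v_1,\dots,v_Q>0$ and $\beta\in(0,1)$ such that*

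$$
\sum_qv_q\max\{\bar h_{qr}(k),\bar h_{qr}(l)\}\le\beta v_r\qquad\text{for all } r,k,l. \tag{10}
$$

*Then the game has exactly one Nash equilibrium, and (3) holds with this $\beta$ for every initial point and every schedule.*

*Proof.* Define the norm as in Step 1, using these weights. Step 2 uses only the Claim, so it suffices to prove the Claim.

Let $A$ be the set of users whose water level at $p$ is at most their water level at $p'$. For $q\in A$, use (6). For $q\notin A$, use (6) with $p$ and $p'$ exchanged, which replaces $\Delta$ by $-\Delta$. Multiply by $2v_q$, and sum over $k\in D_q$ and over $q$. By (4), both $2\sum_k\Delta_r(k)^+$ and $2\sum_l(-\Delta_r(l))^+$ equal $|\Delta_r|_1$. Therefore

$$
\|W(p)-W(p')\|\le\sum_r\Big(\max_k\sum_{q\in A}v_q\bar h_{qr}(k)+\max_l\sum_{q\notin A}v_q\bar h_{qr}(l)\Big)|\Delta_r|_1+\beta M\sum_rz_r(\Delta_r).
$$

By (10), the coefficient of $|\Delta_r|_1$ is at most $\beta v_r$. ∎

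The condition $\rho(H)<1$ implies (10), with the weights of Step 1. The converse fails by an arbitrarily large factor.

**Example.** Take $N=Q\ge4$, no masks and $\sigma_q(k)=1$. Let $h_{qr}(k)=1/3$ if $k=q\ne r$, and $h_{qr}(k)=0$ otherwise. When the other users avoid carrier $q$, user $q$ sees no interference and uses every carrier. So every $D_q$ is the full set, all off-diagonal entries of $H$ equal $1/3$, and $\rho(H)=(Q-1)/3\ge1$. However, only $q=k$ and $q=l$ contribute to (10), so it holds with $v_q=1$ and $\beta=2/3$ for every $Q$.

Theorem 4 of [1] gives a separate condition for simultaneous updates: each matrix $(\bar h_{qr}(k))_{q,r}$ must have spectral norm less than 1. In the example this norm is $\sqrt{Q-1}/3$, so that condition also fails once $Q\ge10$.

## Appendix. Formula (1) is the unique best response

Fix $q$ and $p$, and write $u=u_q(p)$, which does not depend on $p_q$. The sum of the entries in (1) is continuous in $\mu$. It vanishes for $\mu\le0$ and exceeds $N$ for large $\mu$. So a water level exists, and every water level is positive.

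Let $x$ be the resulting allocation, and let $y\in P_q$ with $y\ne x$. If $y(k)>x(k)$, then $x(k)$ is below its mask, so $u(k)+x(k)\ge\mu$. If $y(k)<x(k)$, then $x(k)>0$, so $u(k)+x(k)\le\mu$. Since $\log t<t-1$ for positive $t\ne1$,

$$
\sum_k\log\frac{u(k)+y(k)}{u(k)+x(k)}<\sum_k\frac{y(k)-x(k)}{u(k)+x(k)}\le\sum_k\frac{y(k)-x(k)}{\mu}=0.
$$

Hence $y$ has a strictly smaller payoff than $x$. ∎

## References

[1] G. Scutari, D. P. Palomar and S. Barbarossa, Optimal linear precoding strategies for wideband non-cooperative systems based on game theory, Part II: Algorithms, *IEEE Trans. Signal Process.* 56(3), 2008. Numbering follows arXiv:0707.0871.

[2] W. Yu, G. Ginis and J. M. Cioffi, Distributed multiuser power control for digital subscriber lines, *IEEE J. Sel. Areas Commun.* 20(5), 2002.

[3] S. T. Chung, S. J. Kim, J. Lee and J. M. Cioffi, A game-theoretic approach to power allocation in frequency-selective Gaussian interference channels, *Proc. IEEE ISIT*, 2003.

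[4] Z.-Q. Luo and J.-S. Pang, Analysis of iterative waterfilling algorithm for multiuser power control in digital subscriber lines, *EURASIP J. Appl. Signal Process.*, 2006, article 24012.

[5] K. W. Shum, K.-K. Leung and C. W. Sung, Convergence of iterative waterfilling algorithm for Gaussian interference channels, *IEEE J. Sel. Areas Commun.* 25(6), 2007.

[6] G. Scutari, D. P. Palomar and S. Barbarossa, Asynchronous iterative waterfilling for Gaussian frequency-selective interference channels, arXiv:0801.2480, 2008.

[7] G. Scutari, D. P. Palomar and S. Barbarossa, Competitive design of multiuser MIMO systems based on game theory: a unified view, arXiv:0806.1565, 2008.

[8] M. Hong and A. Garcia, Averaged iterative water-filling algorithm: robustness and convergence, arXiv:1102.1960, 2011.

[9] H. Yuan, S. Zheng, H. Cao and X. Zhang, Distributed power control for equal-priority NGSO mega-constellation coexistence, arXiv:2609.38935, 2026.

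[10] D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*, Prentice Hall, 1989.

[11] R. Cendrillon, J. Huang, M. Chiang and M. Moonen, Autonomous spectrum balancing for digital subscriber lines, *IEEE Trans. Signal Process.* 55(8), 2007.

[12] M. G. Crandall and L. Tartar, Some relations between nonexpansive and order preserving mappings, *Proc. Amer. Math. Soc.* 78, 1980.

[13] A. Ostrowski, Determinanten mit überwiegender Hauptdiagonale und die absolute Konvergenz von linearen Iterationsprozessen, *Comment. Math. Helv.* 30, 1956.

[14] R. Andersen, F. Chung and K. Lang, Local graph partitioning using PageRank vectors, *Proc. IEEE FOCS*, 2006.

[15] J. Caristi, Fixed point theorems for mappings satisfying inwardness conditions, *Trans. Amer. Math. Soc.* 215, 1976.
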